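\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
\LARGE Quasimodular Forms from Periodically Coloured Partitions
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

In \cite{Bou}, Boulet fills the diagram of a partition with a repeating
$2\times2$ pattern of weights $a,b,c,d$ and sums over all partitions. With
$t=abcd$ and $(x;t)_\infty=\prod_{n\ge0}(1-xt^n)$, her formula reads
\[
\Phi(a,b,c,d)=\frac{(-a;t)_\infty(-abc;t)_\infty}
{(t;t)_\infty(ab;t)_\infty(ac;t)_\infty}.
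\]
Moving the pattern one step along the diagonal gives $\Phi(d,c,b,a)$, and the
product of the two series is a quotient of theta functions.

Much less is known for other doubly periodic patterns. They correspond to finite
abelian groups $G\subset GL_2(\C)$, and $N$-tuples of coloured partitions compute
the Euler characteristics of moduli spaces of rank $N$ instantons on the orbifold
$[\C^2/G]$. For $G\subset SL_2$ the colours are constant along diagonals, and the
generating functions are modular \cite{KP,Nak}. This is one of Vafa and Witten's
tests of S-duality \cite{VW}. Davison, Ongaro and Szendr\H oi \cite{DOS} point out
the lack of formulas outside $SL_2$. Bejleri and Zaimi \cite{BZ} speculate, from
computations in rank one, that an analogue of S-duality holds there with
quasimodular forms.

We prove such a quasimodularity theorem for every doubly periodic pattern. It
applies whenever the signed count of the corners of a tuple is invariant under
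the diagonal shift. For $G\subset SL_2$ this condition is empty. For other $G$ it
forces $N$ to be a multiple of $[G:G\cap SL_2]$, so the rank one question of
\cite{BZ} is not decided here. The proof expresses the generating functions as
periods of algebraic varieties, by means of two partition identities, and then
determines their monodromy by Hodge theory.

\section{Main Result}

A \emph{colouring} is a finite abelian group $A$ with two elements $e_1,e_2$ that
generate it. Put $e=e_1+e_2$ and $r=|A|$. Let $k,k_1,k_2$ be the orders of
$e,e_1,e_2$, and let $d=r/k$. The cosets
$A_l=le_2+\langle e\rangle$, for $l\in\Z/d$, are the \emph{diagonal classes}.
Boulet's pattern is $A=(\Z/2)^2$.

Given a corner colour $u\in A$, the cell in row $i\ge0$ and column $j\ge0$ receives
the colour $u+ie_1+je_2$. The \emph{corner vector} of a partition $\lambda$ is the
element
\[
\kappa(u,\lambda)=\sum_{\text{addable cells}}[v]\;-\sum_{\text{removable cells}}[v+e]
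\]
of the group ring $\Z[A]$, where $v$ is the colour of the cell. For instance, take
$A=\Z/3$, $e_1=e_2=1$, $u=0$ and $\lambda=(4,2,1)$. The diagram is
\[
\begin{array}{cccc}
0&1&2&0\\
1&2&&\\
2&&&
\end{array}
\]
and $\kappa=3[0]-[1]-[2]$. Adding one cell at a time shows that
\begin{equation}\label{content}
\kappa(u,\lambda)=[u]-(1-[e_1])(1-[e_2])\sum_{\text{cells of }\lambda}[v].
\end{equation}
If each of $e_1,e_2$ generates $A$, then $\kappa$ and $|\lambda|$ therefore
determine the number of cells of every colour. For other colourings, including
Boulet's, they record less.

For variables $y_v$ $(v\in A)$ and $|q|<1$, set
\[
X_u(y)=\sum_\lambda q^{|\lambda|}y^{\kappa(u,\lambda)},\qquad
J=\det\Big(y_v\frac{\partial X_u}{\partial y_v}\Big)_{u,v\in A},\qquad
c_l=\prod_{v\in A_l}y_v .
\]
Let $X'_l$ and $J'$ be the same objects for the colouring $\Z/d$ with $e_1=-1$ and
$e_2=1$, taken in the variables $c_l$ and with $q^k$ in place of $q$. We write
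$\varphi(q)=(q;q)_\infty$.

Let $\widetilde S_k$ be the group of bijections $f:\Z\to\Z$ with $f(b+k)=f(b)+k$ and
$\sum_{b=1}^k(f(b)-b)=0$. Let $\sgn f$ be the sign of the induced permutation of
$\Z/k$. For $0\le l<d$ define a form of degree $k$ in variables $x_v$ $(v\in A)$ by
\[
F_l(x)=\sum_{f\in\widetilde S_k}\sgn(f)\prod_{b=1}^k
q^{(f(b)-b)^2/2}\,x_{f(b)e_1+(b+l)e_2}.
\]
Our two identities compare any colouring with one that is constant along diagonals.

\begin{theorem}\label{det}
For $0\le l<d$ we have $F_l(X(y))=X'_l(c)$.
\end{theorem}

\begin{theorem}\label{jac}
Neither $J$ nor $J'$ vanishes when all $|c_l|=1$, and
\[
\frac{J}{J'}=\frac{\varphi(q^r)^2}{\varphi(q^{k_1})^{r/k_1}\,\varphi(q^{k_2})^{r/k_2}}.
\]
\end{theorem}

For three colours they already give a closed formula.

\begin{cor}\label{three}
In a triple of partitions $(\lambda^0,\lambda^1,\lambda^2)$, colour the cell $(i,j)$ of
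$\lambda^u$ by $u+i+j \bmod 3$. Let $b_n$ count the triples in which each colour
occurs exactly $n$ times. Then
\[
\sum_{n\ge0}b_nt^n=\frac1{\varphi(t)^9}\Big(1+3t\frac{d}{dt}\Big)
\frac{\varphi(t^3)^3}{\varphi(t)}=1+13t+104t^2+597t^3+\cdots.
\]
\end{cor}

The derivative makes this series quasimodular rather than modular. To state the
general result, let $q=e^{2\pi i\tau}$ with $\tau$ in the upper half plane $\HH$. Put
$\eta(\tau)=q^{1/24}\varphi(q)$ and $E_2=1-24\sum_{n\ge1}nq^n/(1-q^n)$. A
\emph{modular function} is holomorphic on $\HH$, meromorphic at the cusps, and
invariant under some principal congruence subgroup $\Gamma(M)$. A \emph{modular form}
of weight $w\in\frac12\Z$ is $\eta^{2w}$ times a modular function. A
\emph{quasimodular form} of weight $w$ and depth at most $g$ is a sum
$\sum_{j=0}^gf_jE_2^j$ with $f_j$ modular of weight $w-2j$. Put
\[
g=1+\frac r2\Big(1-\frac1k-\frac1{k_1}-\frac1{k_2}\Big).
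\]
This is a nonnegative integer: it counts the conjugate pairs of characters of $A$
that are nontrivial on each of $e,e_1,e_2$.

\begin{theorem}\label{main}
Fix a colouring and corner colours $u_1,\dots,u_N$, where $N\ge1$. Let
$\kappa\in\Z[A]$ satisfy $[e]\kappa=\kappa$, and put
\[
s=\frac N{24}+\frac1{2N}\sum_\chi\frac{|\chi(\kappa)|^2}{|1-\chi(e_1)|^2},
\]
summed over the characters $\chi\ne1$ of $A$ with $\chi(e)=1$. Then
\[
q^{-s}\sum_{\kappa(u_1,\lambda^1)+\dots+\kappa(u_N,\lambda^N)=\kappa}
q^{|\lambda^1|+\dots+|\lambda^N|}
\]
is a quasimodular form of weight $-(N+d-1)/2$ and depth at most $g$.
\end{theorem}

For example, let $a$ be prime to $r$ and let $d=\gcd(a+1,r)$. In an $r$-tuple
$(\lambda^u)_{u\in\Z/r}$, colour the cell $(i,j)$ of $\lambda^u$ by $u+i+aj \bmod r$.
Let $b_n$ count the tuples that use each colour exactly $n$ times. By
(\ref{content}) these are the tuples with $\kappa=\sum_u[u]$. Hence
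$\sum b_nq^{r(n-1/24)}$ is quasimodular of weight $-(r+d-1)/2$ and depth at most
$(r-d)/2$.

Here is the geometric meaning of the theorem. Let $G$ be the group with character
group $A$, acting on the coordinates of $\C^2$ through $e_1,e_2$. The torus fixed
points in the moduli spaces of $G$-equivariant framed torsion-free sheaves of rank
$N$ are the coloured $N$-tuples above (see \cite{NY}). The total corner vector is
the class, in the representation ring of $G$, of the derived fibre of the sheaf at
the origin. So Theorem~\ref{main} says that the generating function of Euler
characteristics is quasimodular for every class with $\kappa\otimes\det=\kappa$.
The known case $G\subset SL_2$ is $k=1$, where $g=0$.

\section{Proof of these Results}

We begin with the two identities and the case of three colours. We then prove a
general statement about periods and deduce Theorem~\ref{main} from it.

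A partition of $n$ has at most $\sqrt{2n}$ removable cells, and there are
$e^{O(\sqrt n)}$ such partitions. Therefore $X_u$ is holomorphic for $y\in(\C^*)^A$
and $|q|<1$. For fixed $q$, the same count gives
\begin{equation}\label{growth}
\log|J|\le \text{const}\cdot\big(1+\max_v\log^2|y_v|\big).
\end{equation}

\begin{proof}[\textbf{Proof of Theorem~\ref{det}}]
The factorization (\ref{fact}) below is a periodic case of the noncommutative Jacobi
identity of Grekov and Nekrasov \cite{GN}. We recall its proof and take its
determinant.

Give the lattice point $(i,j)$ the colour $ie_1+je_2$, with $i$ increasing downwards,
and say that it lies on diagonal $j-i$. Draw $\lambda$ with its top left corner at
$(a,b)$. Its boundary is a path that comes up the line $j=b$ and leaves along $i=a$,
by north steps $(-1,0)$ and east steps $(0,1)$. Each step moves to the next
diagonal. For $n\ge1$, give weights as follows:
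\begin{itemize}
\item an east step $v\to v'$ starting on diagonal $-n$ has weight
$zq^{n-1/2}y_v/y_{v'}$;
\item the vertex $v$ of the path on diagonal $0$ has weight $y_v$;
\item a north step $v\to v'$ ending on diagonal $n$ has weight
$z^{-1}q^{n-1/2}y_{v'}/y_v$.
\end{itemize}
All other steps have weight $1$. The path then has weight
$z^{a-b}q^{(a-b)^2/2+|\lambda|}y^{\kappa}$. Indeed the product telescopes for
$\lambda=\emptyset$, and adding a cell of colour $v$ multiplies it by
$qy_{v+e_1}y_{v+e_2}/(y_vy_{v+e})$.

Consider paths up to translation by $(k,k)$. Index the points on diagonals $\le0$ by
$j\bmod k$, and those on diagonals $\ge0$ by $i\bmod k$. The $k\times k$ matrix
\[
\mathcal M(z)_{b,a}=\sum_{a'\equiv a\ (\mathrm{mod}\ k)}
z^{a'-b}q^{(a'-b)^2/2}X_{a'e_1+be_2}
\]
is then a product of transfer matrices:
\begin{equation}\label{fact}
\mathcal M=L\,\mathcal Y\,R,\qquad L=\cdots L_2L_1,\qquad R=R_1R_2\cdots .
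\end{equation}
Here $\mathcal Y$ is diagonal with entries $y_v$ $(v\in A_0)$. The matrix $L_n-I$ is
$zq^{n-1/2}$ times a weighted $k$-cycle whose weights multiply to $c_{-n}/c_{1-n}$.
Likewise $R_n-I$ is $z^{-1}q^{n-1/2}$ times a weighted $k$-cycle whose weights
multiply to $c_n/c_{n-1}$. Thus $L$ is entire in $z$, $R$ is entire in $1/z$, and
$L(0)=R(\infty)=I$.

With $p=q^k$ and $w=(-1)^{k-1}z^k$, we get
\begin{equation}\label{detM}
\det\mathcal M=c_0\prod_{n\ge1}\Big(1+wp^{n-1/2}\frac{c_{-n}}{c_{1-n}}\Big)
\Big(1+w^{-1}p^{n-1/2}\frac{c_n}{c_{n-1}}\Big).
\end{equation}
Expanding the determinant shows that its constant term in $z$ is $F_0(X)$. The same
computation for the colouring $\Z/d$, where the matrices have size one, shows that
the constant term of the right side is $X'_0$. Translating the colours by $le_2$
gives the identity for every $l$.
\end{proof}

For $m\in\Z^d$, let $H_m$ denote the coefficient of $c^m=\prod c_l^{m_l}$ in a Laurent
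series $H$ in the $y_v$. Let $\varepsilon_l$ be the unit vectors of $\Z^d$, and define
\[
C\varepsilon_l=2\varepsilon_l-\varepsilon_{l-1}-\varepsilon_{l+1},\qquad
\sigma_lm=m-m_lC\varepsilon_l .
\]
For $d\ge2$, the $\sigma_l$ generate the usual action of the affine Weyl group on
$\{m:\sum m_l=h\}$. If $h>0$, every orbit contains a nonnegative vector, and the group
contains the translations by $hC\Z^d$ \cite[Ch.~6]{Kac}.

\begin{lemma}\label{refl}
Let $d\ge2$, and let $H$ be a product of series $X_u$. Then
$H_{\sigma_lm}=q^{km_l}H_m$ and $J_{\sigma_lm}=-q^{km_l}J_m$.
\end{lemma}

\begin{proof}
We group partitions as is usual for $q$-characters (compare \cite{FM}). Since $d\ge2$,
cells with colours in $A_l$ are never adjacent, and they can be added and removed
independently. So each $X_u$ is a $q$-adically convergent sum of terms
\begin{equation}\label{terms}
(\text{a monomial in $q$ and the $y_v$, $v\notin A_l$})\cdot\prod_{v\in A_l}\psi_v^{\mu_v},
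\end{equation}
where $\mu_v\ge0$, $\psi_v=y_v+\beta_v/y_{v+e}$ and $\beta_v=qy_{v+e_1}y_{v+e_2}$. The
same is then true of $H$. Note that $\prod_{v\in A_l}\beta_v=q^kc_{l-1}c_{l+1}$.

The coefficient of $c_l^j$ in $\prod\psi_v^{\mu_v}$ is the sum of
$\prod\binom{\mu_v}{n_v}\beta_v^{n_v}$ over the solutions of $\mu_v-n_v-n_{v-e}=j$.
Adding $j$ to every $n_v$ gives the solutions for $-j$, and
\[
\prod_{v\in A_l}\binom{\mu_v}{n_v}=\prod_{v\in A_l}\frac{\mu_v!}{n_v!\,(n_v+j)!}
=\prod_{v\in A_l}\binom{\mu_v}{n_v+j},
\]
where $1/n!=0$ for $n<0$. Hence the part of (\ref{terms}) that consists of monomials in
$c$ is invariant under $c_l\mapsto q^kc_{l-1}c_{l+1}/c_l$. This is the first claim.

By the chain rule, $J$ is a series in the terms (\ref{terms}) multiplied by
\[
\det\Big(y_{v'}\frac{\partial\psi_v}{\partial y_{v'}}\Big)_{v,v'\in A_l}
=c_l-\frac{q^kc_{l-1}c_{l+1}}{c_l}.
\]
This factor changes sign under the substitution, which gives the second claim.
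\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{jac}}]
Assume that all $|c_l|=1$. At $q=0$ we have $J=\prod y_v$. For $q\ne0$ we use an
infinitesimal form of the uniqueness of Birkhoff factorization. Suppose that a
tangent vector $\delta$ at $y$ kills every $X_u$. Then (\ref{fact}) gives
\[
L^{-1}\delta L+\delta\mathcal Y\,\mathcal Y^{-1}
=-\mathcal Y\,\delta R\,R^{-1}\mathcal Y^{-1}.
\]
The zeros of $\det L$ lie in $|z|>1$, and those of $\det R$ lie in $|z|<1$. So the left
side is holomorphic for $|z|\le1$, while the right side is holomorphic for $|z|\ge1$
and vanishes at $\infty$. Both sides are zero by Liouville's theorem. Setting $z=0$
gives $\delta y_v=0$ for $v\in A_0$, and by translation for all $v$. Thus $J\ne0$. As a
special case, $J'\neq0$.

Let $T_c\cong(\C^*)^{r-d}$ be the set of $y$ with the given values $c_l$. Having no
zeros, $J$ has the form $(\text{monomial})\cdot\exp(\xi)$ on $T_c$, with $\xi$ holomorphic.
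By (\ref{growth}) and the Borel--Carath\'eodory inequality, $\xi$ is a polynomial in
logarithmic coordinates. It is periodic, so it is constant. The exponents of the
monomial are winding numbers, so they do not depend on $q$, and they vanish at $q=0$.
Thus $J$ is constant on each such $T_c$, and its Laurent expansion contains only
monomials $c^m$. Each $X_u$ is homogeneous of degree one, so $\sum m_l=d$.

If $d=1$, then $J$ and $J'$ are both multiples of $c_0$. If $d\ge2$, their coefficients
obey the same relations, by Lemma~\ref{refl}. These relations force $J_m=0$ whenever
some $m_l=0$, so only the orbit of $(1,\dots,1)$ contributes. In either case $J/J'$ is
independent of $y$, and we may compute it at $y=1$.

There the Jacobian matrix represents multiplication by
$\sum q^{|\lambda|}\kappa(0,\lambda)$ in $\C[A]$. Write
$(q;q)_i=(1-q)\cdots(1-q^i)$. The partitions in which $(i,j)$ is addable have
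generating function $q^{ij+i+j}/((q;q)_i(q;q)_j)$. Those in which it is removable have
$q$ times this. So the eigenvalue at a character $\chi$, with $t_1=\chi(e_1)$ and
$t_2=\chi(e_2)$, is
\[
(1-qt_1t_2)\sum_{i,j\ge0}\frac{q^{ij}(qt_1)^i(qt_2)^j}{(q;q)_i(q;q)_j}
=\frac{(qt_1t_2;q)_\infty}{(qt_1;q)_\infty(qt_2;q)_\infty},
\]
by two uses of the $q$-binomial theorem. This is the one-point formula of Cheng and
Wang \cite{CW}. Multiplying over all $\chi$ gives
\[
J(1)=\frac{\varphi(q^k)^d}{\varphi(q^{k_1})^{r/k_1}\varphi(q^{k_2})^{r/k_2}} .
\]
In particular $J'(1)=\varphi(q^k)^d/\varphi(q^r)^2$, and the quotient is as stated.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{three}}]
Take $A=\Z/3$ and $e_1=e_2=1$, so that $k=3$ and $d=1$. Put $t=q^3$, and let a dot
denote $t\,d/dt$. Separating even and odd $f$ gives
\[
F_0=\alpha\,x_0x_1x_2-\beta\,(x_0^3+x_1^3+x_2^3),
\]
where $\alpha=a(q^3)$, $\beta=(a(q)-a(q^3))/6$ and
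$a(q)=\sum_{m,n\in\Z}q^{m^2+mn+n^2}$. The classical identities for cubic theta
functions \cite{BBG} give
\[
\beta=t^{1/3}\varphi(t^3)^3/\varphi(t),\qquad
\alpha\dot\beta-\beta\dot\alpha=\tfrac13t^{1/3}\varphi(t)^8 .
\]
By Theorems~\ref{det} and~\ref{jac}, $F_0(X)=J=c_0/\varphi(t)$. Let $B$ and $\widetilde B$
be the coefficients of $c_0$ in $X_0X_1X_2$ and in $\sum X_u^3$. Then
$B=\sum b_nt^n$ by (\ref{content}), and $\alpha B-\beta\widetilde B=1/\varphi(t)$.

The form $dx_0\,dx_1\,dx_2/F_0$ pulls back under $X$ to $\prod dy_v/y_v$. Its integral
over the image of the unit torus is therefore independent of $q$. We may
differentiate with the cycle held fixed, and we find
$\dot\alpha B-\dot\beta\widetilde B=0$. Solving the two equations gives
$B=3t^{-1/3}\dot\beta/\varphi(t)^9$.
\end{proof}

In general the two identities give us one period of a family of varieties. The next
proposition shows that this single period controls all the others that we need.

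Let $\Gamma=\Gamma(M)$ with $M\ge3$. Put $Y=\Gamma\backslash\HH$, and let $Y^+$ be $Y$
together with the cusp $\infty$. Write $j(h,\tau)$ for the usual automorphy factor of
$h\in\Gamma$, and $F^\bullet$ and $W_\bullet$ for Hodge and weight filtrations.

\begin{prop}\label{periods}
Let $\pi:U\to Y^+$ be a smooth morphism of varieties, of relative dimension $D$, with
$U_\infty\cong(\C^*)^D$. Let $\gamma_\tau:(S^1)^D\to U_\tau$ be a continuous family of
maps, for $\tau\in\HH$, which has period $M$ and extends continuously to the standard
torus in $U_\infty$. Let $\Omega$ be an algebraic relative $D$-form. Assume that
\begin{enumerate}
\item[(i)] $F^DH^D(U_\tau,\C)\subset\C\,\Omega$ for general $\tau$;
\item[(ii)] $\varpi(\tau)=\int_{\gamma_\tau}\Omega$ has no zeros, and
$\varpi(h\tau)=j(h,\tau)^g\varpi(\tau)$ for all $h\in\Gamma$, where $g\ge0$ is an integer.
\end{enumerate}
Then $\varpi^{-1}\int_{\gamma_\tau}P\,\Omega$ is quasimodular of weight $0$ and depth at
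most $g$, for every regular function $P$ on $U$.
\end{prop}

We use the following standard facts. A \emph{variation} means an admissible,
graded-polarizable variation of rational mixed Hodge structure on a smooth curve.
\begin{enumerate}
\item[(a)] Variations form an abelian category, and the pure ones are semisimple.
Taking the limit at a puncture is exact and preserves the ranks of the $\Gr_F^a$. A
variation extends across any puncture where its monodromy is trivial \cite{SZ,Sai}.
\item[(b)] On a dense open set $Y^\circ\subset Y$, the groups $H^D_c(U_\tau,\Q)$ form a
variation whose Hodge types $(a,b)$ have $a,b\ge0$. The specialization map from
$H^D_c(U_\infty,\Q)$ to the limit at $\infty$ is a morphism of mixed Hodge structures
\cite{Del1,Sai}.
\item[(c)] Local monodromies are quasi-unipotent. For a pure variation of weight $w$,
the limit weight filtration is the monodromy filtration, centred at $w$, of the
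logarithm $\mathcal N$ of a unipotent power of the monodromy \cite{Sch}.
\item[(d)] The local system of a simple pure variation is a direct sum of copies of
one irreducible local system. An absolutely irreducible local system underlies at most
one pure variation, up to renumbering of the filtrations \cite{Del1,Del2}.
\item[(e)] The cohomology groups of a variation carry mixed Hodge structures,
compatibly with long exact sequences and with restriction of $H^0$ to a fibre. Suppose
the variation is pure with unipotent monodromy at the punctures, and let $\mathcal E^a$
be the Hodge graded pieces of its canonical extension. Then $\Gr^0_FH^1$ is the first
hypercohomology group of the complex
$\theta:\mathcal E^0\to\mathcal E^{-1}\otimes\Omega^1(\log)$ induced by the connection
\cite{Zuc,SZ}.
\end{enumerate}

\begin{proof}
Poincar\'e duality identifies $H_D(U_\tau,\Q)$ with $H^D_c(U_\tau,\Q)$. Let $V$ be the
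smallest subvariation on $Y^\circ$ that contains the class $\gamma$ near $\infty$. Since
$\Gr^0_FH^D_c$ is dual to $F^DH^D$, assumption (i) shows that $\Gr^0_FV$ has rank at
most one. The class $\gamma$ comes from $H^D_c((\C^*)^D,\Q)=\Q(0)$, so by (b) it has
type $(0,0)$ in the limit. It has nonzero image in every nonzero quotient of $V$.
Therefore
\begin{equation}\label{star}
\Gr^0_FV'\ne0\quad\text{for every nonzero quotient variation $V'$ of $V$.}
\end{equation}
By (ii), $V\neq0$. Let $w$ be its highest weight, and put $K=W_{w-1}V$ and $S=V/K$. By
(\ref{star}) and semisimplicity, $S$ is simple, $\Gr^0_FS$ has rank one, and
$\Gr^0_FK=0$. In particular $F^DH^D=\C\,\Omega$, and $\Omega$ pairs to zero with $K=F^1K$.

\medskip
\emph{Step 1: identification of $S$.}
The limit of $S$ has weights $\ge0$. Its part $W_0$ has type $(0,0)$, so it is the line
$\Q\gamma$. By (c), $\mathcal N^{w+1}=0$ and $\mathcal N^w$ has rank one. So the local
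system $S$ is irreducible by (d). Its endomorphisms form a division algebra acting on
the line $\Q\gamma$, so they are scalars and $S$ is absolutely irreducible.

Integration of $\Omega$ maps the fibre of $S_\C$ to germs of holomorphic functions. Its
kernel is a proper sub-local system, hence zero. The monodromy translates of $\gamma$
are the classes $\gamma_{h\tau}$, and they map to $j(h,\tau)^g\varpi(\tau)$. Hence
$S_\C$ is the $g$th symmetric power of the standard representation of $\Gamma$, and
$w=g$. By (d), its Hodge filtration is that of $\mathrm{Sym}^gH^1$ of the universal
elliptic curve. By the Kodaira--Spencer isomorphism, the maps
\begin{equation}\label{KS}
\theta:S^{a+1}\to S^a\otimes\Omega^1(\log),\qquad 0\le a<g,
\end{equation}
between its extended Hodge graded pieces are isomorphisms on the compactified modular
curve. This holds at every level divisible by $M$.

\medskip
\emph{Step 2: $K=0$.}
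Suppose not, and let $K_0$ be a simple quotient of $K$. It is pure of weight less than
$g$, so its Hodge degrees lie in $[0,g-1]$. There is a quotient $V_0$ of $V$ with an
exact sequence
\begin{equation}\label{ext}
0\to K_0\to V_0\to S\to0 .
\end{equation}
We claim that (\ref{ext}) splits as a sequence of local systems.

Let $\Delta$ be the kernel of $\pi_1(Y^\circ)\to\Gamma$. It fixes $\gamma$, because
$\gamma_\tau$ is defined on all of $\HH$. So the sub-local system $V_0^\Delta$ maps onto
$S$. By (d), $K_0^\Delta$ is $0$ or $K_0$. In the first case $V_0^\Delta$ gives the
splitting.

In the second case $\Delta$ acts trivially on $V_0$, and (\ref{ext}) extends over $Y$.
It suffices to split it on a finite cover, so we may raise the level until the
monodromy at every cusp is unipotent. The class of (\ref{ext}) is the image of the
identity under the connecting map
\[
\Q(0)=H^0(Y,\Hom(S,S))\to H^1(Y,\Hom(S,K_0)),
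\]
which is a morphism of mixed Hodge structures. It vanishes if $\Gr^0_F$ of the target
is zero. We check this as in Zucker's treatment of Eichler--Shimura theory
\cite{Zuc}. The complex in (e) is
\[
\bigoplus_{a=0}^{g-1}\Hom(S^a,K_0^a)\longrightarrow
\bigoplus_{a=0}^{g-1}\Hom(S^{a+1},K_0^a)\otimes\Omega^1(\log).
\]
It sends $(\phi_a)$ to $(\theta\phi_{a+1}-\phi_a\theta)$, where $\phi_g=0$. This map is
triangular, and its diagonal entries are isomorphisms by (\ref{KS}). The complex is
therefore acyclic, and the claim follows.

At the cusp, $\mathcal N^g$ vanishes on $K_0$ but not on $S$. So there is no nonzero map
of local systems $S\to K_0$, and $H^0(Y^\circ,\Hom(S,V_0))\to\Q(0)$ is an isomorphism of
mixed Hodge structures. The splitting is thus a morphism of variations. Then $K_0$ is
a quotient of $V$ with $\Gr^0_FK_0=0$, contrary to (\ref{star}).

\medskip
\emph{Step 3: the transformation law.}
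Now $V=S$. So every linear relation among the polynomials $j(h,\tau)^g$, for
$h\in\Gamma$, holds also among the classes $\gamma_{h\tau}$. Put
$f(\tau)=\int_{\gamma_\tau}P\,\Omega$, a holomorphic function on $\HH$. If $h$ has bottom
row $(m,n)$, then
\[
f(h\tau)=\sum_{i=0}^gm^in^{g-i}f_i(\tau),
\]
where the $f_i$ are fixed linear combinations of translates of $f$. Consequently
$(f/\varpi)(h\tau)$ is a polynomial of degree at most $g$ in $m/(m\tau+n)$, with
holomorphic coefficients independent of $h$. These coefficients grow at most
exponentially at the cusps, because the Gauss--Manin connection is regular
\cite{Del0}. The coefficient of degree $g$ is then modular of weight $-2g$. Subtracting
a constant multiple of its product with $E_2^g$ from $f/\varpi$ lowers the degree, and
induction completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
Let $H=X_{u_1}\cdots X_{u_N}$. The condition $[e]\kappa=\kappa$ says that $y^\kappa=c^m$
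for some $m\in\Z^d$, and the sum in the theorem is $H_m$. It vanishes unless
$\sum m_l=N/k$, so we assume this. We first show the following.
\begin{quote}
$(*)$ If all $c_l$ are roots of unity, then $\varphi(q)^N\sum_mH_mc^m$ is quasimodular of
weight $0$ and depth at most $g$.
\end{quote}
Recall that the theta series of a positive definite rational quadratic form of rank $n$,
over a rational lattice coset and with periodic coefficients, is modular of weight
$n/2$ \cite{Shi}. Apply Jacobi's triple product to (\ref{detM}), once for each residue
modulo $d$. With $\nu_l=(2l+1-d)/(2d)$, this gives
\[
\varphi(q^k)X'_0=\frac{c_0\,\eta(k\tau)}{\eta(r\tau)^d}
\sum_{n_0+\dots+n_{d-1}=0}\ \prod_{l=0}^{d-1}
\Big(\frac{c_{l+1}}{c_l}\Big)^{n_l}q^{r(n_l+\nu_l)^2/2}.
\]
So $\rho_l=\varphi(q^k)X'_l(c)$ is a modular function for $l=0$, and by translation for
every $l$. This proves $(*)$ when $k=1$, since the $X_u$ are then the $X'_l$.

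Now let $k\ge2$ and $D=r-d$. The coefficients of $F_l$ are theta series of rank $k-1$.
Hence the coefficients of
\[
G_l(x)=\frac{\eta(k\tau)}{\eta(\tau)^k}F_l(x)
\]
are modular functions. At $q=0$ we have $G_l=\prod_{v\in A_l}x_v$ and $\rho_l=c_l$. Choose
$M$ sufficiently divisible. Let $U\subset Y^+\times\C^A$ be the locus where
$G_l(x)=\rho_l$ for all $l$ and the matrix $(\partial G_l/\partial x_v)$ has rank $d$. It
is smooth over $Y^+$, its fibre at $\infty$ is $T_c$, and it carries the relative
$D$-form
\[
\Omega=\bigwedge_vdx_v\Big/\bigwedge_ldG_l .
\]

By Theorem~\ref{det}, the map $y\mapsto\varphi(q)X(y)$ satisfies
$G_l(\varphi(q)X)=\varphi(q^k)X'_l$. Since $J'\ne0$, it sends $T_c$ into $U_\tau$. Let
$\gamma_\tau$ be its restriction to the compact torus. At $q=0$ this is the standard
torus. By Theorem~\ref{jac}, $\Omega$ pulls back to a fixed invariant form on $T_c$
multiplied by
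\[
\frac{\varphi(q)^rJ}{\varphi(q^k)^dJ'}
=\frac{\eta(\tau)^r\,\eta(r\tau)^2}
{\eta(k\tau)^{r/k}\,\eta(k_1\tau)^{r/k_1}\,\eta(k_2\tau)^{r/k_2}} .
\]
This has no zeros and has weight $g$, so condition (ii) of Proposition~\ref{periods}
holds.

To check (i), let $\overline U_\tau\subset\mathbb P^r$ be defined by
$G_l(x)=\rho_lx_*^k$, where $x_*$ is a new coordinate. Let $\Sigma_\tau$ be its closed
subset where $(\partial G_l/\partial x_v)$ has rank less than $d$. A point of
$\Sigma_\infty$ has $x_*=0$, a zero coordinate in every class $A_l$, and two zero
coordinates in some class. So $\dim\Sigma_\infty\le D-2$, and by semicontinuity the same
bound holds for general $\tau$.

Off $\Sigma_\tau$, the variety $\overline U_\tau$ is smooth of dimension $D$ and
transverse to $x_*=0$. For general $\tau$ it is therefore a normal, connected complete
intersection. Since $kd=r$, its canonical sheaf is $\mathcal O(-1)$, and $\Omega$ has no
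zeros and a simple pole along $x_*=0$. The space $F^DH^D(U_\tau)$ consists of the
$D$-forms with logarithmic poles at the boundary \cite{Del1}. The ratio of such a form
to $\Omega$ is regular off $\Sigma_\tau$, hence constant. This proves (i).

Now apply Proposition~\ref{periods} to $P=x_{u_1}\cdots x_{u_N}$. The quotient of periods
is the average of $\varphi(q)^NH$ over the compact torus in $T_c$. This average keeps
exactly the monomials in $c$, and $(*)$ follows.

It remains to separate the coefficients $H_m$. For $d=1$ there is only one, and
$s=N/24$. For $d\ge2$, put $h=N/k$. Fourier expansion on $\Z/d$ shows that
$s=N/24+Q(m)$, where
\[
Q(m)=\frac r{2h}\,m^{\mathsf T}C^+m
\]
and $C^+$ is the inverse of $C$ on vectors of sum zero, extended by zero on constant
vectors. Since $CC^+m=m-\frac hd(1,\dots,1)$, we find $Q(\sigma_lm)-Q(m)=km_l$. By
Lemma~\ref{refl}, $q^{-Q(m)}H_m$ depends only on the class of $m$ modulo $hC\Z^d$. Thus
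\[
\varphi(q)^N\sum_mH_mc^m=\eta(\tau)^N\sum_\mu q^{-N/24-Q(\mu)}H_\mu\,\vartheta_\mu(c),
\qquad \vartheta_\mu(c)=\sum_{m\equiv\mu}q^{Q(m)}c^m,
\]
where $\mu$ runs over representatives of the finitely many classes with sum $h$. At
roots of unity, $\vartheta_\mu(c)$ is modular of weight $(d-1)/2$.

Fix $\tau_0\in\HH$. At $\tau_0$ the $\vartheta_\mu$ are linearly independent functions of
$c$. Roots of unity are dense in the unit circle, so we can choose torsion points
$c^{(i)}$ for which the square matrix $(\vartheta_\mu(c^{(i)}))$ is invertible at $\tau_0$.
By $(*)$ and Cramer's rule,
\[
q^{-N/24-Q(\mu)}H_\mu=\sum_{j=0}^gf_jE_2^j,
\]
where $f_j$ is a meromorphic modular form of weight $-(N+d-1)/2-2j$ that is holomorphic
at $\tau_0$. Such an expression is unique, so the $f_j$ do not depend on $\tau_0$. They
are therefore holomorphic on all of $\HH$, and the theorem is proved.
\end{proof}

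\begin{thebibliography}{99}

\bibitem{BZ} D. Bejleri and G. Zaimi, \emph{The topology of equivariant Hilbert schemes},
arXiv:1512.05774.

\bibitem{BBG} B. C. Berndt, S. Bhargava and F. G. Garvan, \emph{Ramanujan's theories of
elliptic functions to alternative bases}, Trans. Amer. Math. Soc. \textbf{347} (1995).

\bibitem{Bou} C. E. Boulet, \emph{A four-parameter partition identity}, Ramanujan J.
\textbf{12} (2006); arXiv:math/0308012.

\bibitem{CW} S.-J. Cheng and W. Wang, \emph{The correlation functions of vertex operators
and Macdonald polynomials}, arXiv:math/0512064.

\bibitem{DOS} B. Davison, J. Ongaro and B. Szendr\H oi, \emph{Enumerating coloured
partitions in 2 and 3 dimensions}, arXiv:1811.12857.

\bibitem{Del0} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers
r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem{Del1} P. Deligne, \emph{Th\'eorie de Hodge II, III}, Publ. Math. IH\'ES
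\textbf{40} (1971) and \textbf{44} (1974).

\bibitem{Del2} P. Deligne, \emph{Un th\'eor\`eme de finitude pour la monodromie}, in
Discrete Groups in Geometry and Analysis, Birkh\"auser, 1987.

\bibitem{FM} E. Frenkel and E. Mukhin, \emph{The $q$-characters at roots of unity},
Adv. Math. \textbf{171} (2002).

\bibitem{GN} A. Grekov and N. Nekrasov, \emph{Noncommutative Jacobi identity, and gauge
theory}, arXiv:2411.17144.

\bibitem{Kac} V. G. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge
University Press, 1990.

\bibitem{KP} V. G. Kac and D. H. Peterson, \emph{Infinite-dimensional Lie algebras, theta
functions and modular forms}, Adv. Math. \textbf{53} (1984).

\bibitem{Nak} H. Nakajima, \emph{Instantons on ALE spaces, quiver varieties, and
Kac--Moody algebras}, Duke Math. J. \textbf{76} (1994).

\bibitem{NY} H. Nakajima and K. Yoshioka, \emph{Instanton counting on blowup I},
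Invent. Math. \textbf{162} (2005).

\bibitem{Sai} M. Saito, \emph{Mixed Hodge modules}, Publ. RIMS \textbf{26} (1990).

\bibitem{Sch} W. Schmid, \emph{Variation of Hodge structure: the singularities of the
period mapping}, Invent. Math. \textbf{22} (1973).

\bibitem{Shi} G. Shimura, \emph{On modular forms of half integral weight}, Ann. of Math.
\textbf{97} (1973).

\bibitem{SZ} J. Steenbrink and S. Zucker, \emph{Variation of mixed Hodge structure I},
Invent. Math. \textbf{80} (1985).

\bibitem{VW} C. Vafa and E. Witten, \emph{A strong coupling test of S-duality}, Nuclear
Phys. B \textbf{431} (1994).

\bibitem{Zuc} S. Zucker, \emph{Hodge theory with degenerating coefficients: $L_2$
cohomology in the Poincar\'e metric}, Ann. of Math. \textbf{109} (1979).

\end{thebibliography}

\end{document}
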